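\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\centerline{\bf LOG-FREE REAL ALGEBRAIC HYPERSURFACES}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove Ramadanov's conjecture for real algebraic hypersurfaces with nonsingular complexification in any polarized projective manifold of dimension $n\ge3$. If the logarithmic term of the Bergman kernel vanishes on a strongly pseudoconvex piece of such a hypersurface, then the hypersurface is the preimage of the sphere under a finite map to $\PP^n$. We also treat sections of the sphere by nonsingular projective hypersurfaces, and list two open problems.
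\end{abstract}

\section{Introduction}

We study the following question, which goes back to Ramadanov \cite{R}:

\smallskip
{\em If the Bergman kernel of a strongly pseudoconvex domain has no logarithmic singularity, must the boundary be locally equivalent to the sphere?}
\smallskip

By a theorem of Fefferman \cite{F1}, the Bergman kernel of a smoothly bounded strongly pseudoconvex domain $\{r>0\}\subset\C^n$ has the form
$$K(z,\bar z)=\varphi\, r^{-n-1}+\psi\log r$$
with $\varphi,\psi$ smooth up to the boundary. The Taylor series of $\psi$ at a boundary point depends only on the germ of the boundary there. We call a strongly pseudoconvex hypersurface in a complex manifold {\em log-free} if this series is zero at each of its points. Spherical hypersurfaces are log-free, and Ramadanov's conjecture is the converse.

For $n=2$ the conjecture holds by work of Burns and Graham \cite{G}. For $n\ge3$, Hirachi \cite{H1} proved it for real ellipsoids close to the ball, and has announced it for all domains close to the ball \cite{H3}. On the other hand, Engli\v s and Zhang \cite{EZ} found non-spherical log-free circle bundles over compact Hermitian symmetric spaces. Ebenfelt, Xiao and Xu \cite{EXX} gave a counterexample bounding a three-dimensional normal Stein space. They also proved that a strongly pseudoconvex domain in $\C^2$ with algebraic Bergman kernel is biholomorphic to the ball, and left the case of $\C^n$ open.

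These counterexamples are real algebraic. So for $n\ge3$ no purely local argument can work, even for algebraic hypersurfaces. Our main result, Theorem~\ref{main} below, settles the nonsingular algebraic case. Let $X$ be a projective manifold and let $M\subset X$ be the zero set of a Hermitian form in the sections of an ample line bundle, with nonsingular complexification in $X\times\overline X$. We show that if one strongly pseudoconvex piece of $M$ is log-free, then $M$ is the preimage of the sphere under a finite holomorphic map $X\to\PP^n$. No symmetry, degree bound or closeness to the sphere is assumed. Corollary~\ref{ball} answers the question on algebraic Bergman kernels for the same class. We do not prove the conjecture for arbitrary domains in $\C^n$.

The proof has two parts. In \S\ref{fold} we continue the log-free property along the complexification up to its Levi-degenerate locus. Continuation to this locus, where a local property becomes obstructed, is a technique used by Huang and Zaitsev \cite{HZ} for embedding problems. Here the degenerate points need not be real. The obstruction, Theorem~\ref{obs}, is stated in terms of the two Gauss maps of the Segre family that occur in Webster's reflection principle \cite{W}. It rests on a case of a theorem of Harris and Sibuya \cite{HS} on reciprocals of solutions of linear differential equations, which we prove directly. The second part, in \S\ref{nonsing}, is algebro-geometric. We classify the nonsingular complexifications that escape the obstruction, by comparing the Levi-degenerate divisor with the discriminant of the Segre family.

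In \S\ref{sections} we apply the obstruction to a class of hypersurfaces whose complexification may be singular. Open problems are in \S\ref{open}. Throughout, $n\ge3$.

\section{Hypersurfaces with a complex Levi-degenerate point}\label{fold}

Let $X$, $X'$ be complex manifolds of dimension $n$, with local coordinates $z$ and $\xi$. Let $Z\subset X\times X'$ be a complex hypersurface with reduced local equation $\rho(z,\xi)=0$. Its {\em Levi determinant} and {\em Gauss maps} are
$$J=\det\begin{pmatrix}\rho&\rho_\xi\\ \rho_z&\rho_{z\xi}\end{pmatrix},\qquad
\G_1(z,\xi)=(z,[\rho_z]),\qquad \G_2(z,\xi)=(\xi,[\rho_\xi]).$$
The maps $\G_1$, $\G_2$ send $Z$ to the bundles of cotangent lines $\PP(T^*X)$, $\PP(T^*X')$. They are defined where $\rho_z\ne0$ and $\rho_\xi\neq0$, respectively. Where it is defined, each is locally biholomorphic exactly when $J\ne0$. A map is {\em finite} at a point if the point is isolated in its fiber. For a real-analytic hypersurface $M=\{\rho(z,\bar z)=0\}\subset X$ we take for $X'$ the conjugate manifold $\overline X$. The complexification of $M$ is the germ of $\{\rho(z,\xi)=0\}$ along $\{(p,\bar p):p\in M\}$.

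\begin{thm}\label{obs}
Let $Z\subset X\times\overline X$ be an irreducible complex hypersurface containing the complexification of a strongly pseudoconvex real-analytic hypersurface $M$. Suppose that at some point of $Z$ we have $J=0$, while $\G_1$ and $\G_2$ are both defined and finite. Then no open piece of $M$ is log-free.
\end{thm}

We use three known facts about the logarithmic term.

\begin{enumerate}
\item[(F1)] Under a local biholomorphism $F$ between strongly pseudoconvex hypersurfaces, the Taylor series transform by $\psi=(\widetilde\psi\circ F)\,|\det F'|^2$ \cite{F1,BS}.
\item[(F2)] For a hypersurface in Chern--Moser normal form, each Taylor coefficient of $\psi$ at $0$ is a universal polynomial in the coefficients of the normal form \cite{F2,H2}.
\item[(F3)] Let $p$ be a smooth strongly pseudoconvex boundary point of a pseudoconvex domain $D\subset\C^n$. There is a smoothly bounded strongly pseudoconvex domain $D'$, equal to $D$ near $p$, such that $K_D-K_{D'}$ is smooth up to the boundary near $p$. See \cite{E} for bounded $D$ and \cite{HHL} in general. (Our $D$ will be a convex tube without lines, which a Cayley transform makes bounded.)
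\end{enumerate}

We first define log-freeness at any point $p\in Z$ with $J(p)\ne0$. There are coordinates $z=(z',w)$ and $\xi=(\xi',\omega)$ centered at $p$ in which $Z$ is given by
\begin{equation}\label{pre}
w+\omega=z'\cdot\xi'+h(z',\xi',w-\omega),
\end{equation}
where $h$ has only terms of weight at least $3$ when $z',\xi'$ have weight $1$ and $w,\omega$ have weight $2$. To get them, take for $w$ and $\omega$ the linear parts of $\rho$ in $z$ and in $\xi$. Add to them the quadratic terms of $\rho$ in $z'$ alone and in $\xi'$ alone, make a linear change in $\xi'$, and solve for $w+\omega$.

Call $h$ real if \eqref{pre} with $\xi=\bar z$ is a real equation. In that case the Chern--Moser normalizing map with trivial initial data, and the normal form, have coefficients that are polynomials in those of $h$ \cite{CM}. By (F1) and (F2), the Taylor series of $\psi$ is then a series $\psi[h](z,\xi)$ whose coefficients are universal polynomials in those of $h$. The same polynomials define $\psi[h]$ for every complex $h$.

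\begin{defn}
$Z$ is {\em log-free at $p$} if $\psi[h]=0$.
\end{defn}

We prove Theorem~\ref{obs} after three lemmas.

\begin{lem}\label{inv}
This definition does not depend on the coordinates. If germs $(Z_s,p_s)$ with $J(p_s)\ne0$ depend holomorphically (resp.\ continuously) on a parameter $s$, then the set of $s$ for which the germ is log-free is analytic (resp.\ closed).
\end{lem}

\begin{proof}
Compare terms of weight at most $2$. One finds that a change of coordinates $(F(z),G(\xi))$ carries an equation \eqref{pre} to another such equation, with $\widetilde h$ in place of $h$, exactly when the components of lowest weight are
$$F=(Az',cw)+\cdots,\qquad G=(B\xi',c\omega)+\cdots,\qquad A^tB=cI,\quad c\ne0 .$$
The coefficients of $\widetilde h$ are polynomials in $c^{-1}$ and the coefficients of $h,F,G$. We claim that
\begin{equation}\label{law}
\psi[h](z,\xi)=\psi[\widetilde h]\big(F(z),G(\xi)\big)\det F'(z)\det G'(\xi).
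\end{equation}
Each coefficient of \eqref{law} is a polynomial identity in a finite jet of $(h,F,G)$. These jets form a smooth irreducible variety, the product of $GL_{n-1}(\C)\times\C^*$ with an affine space. The jets with $h$ real and $G=\overline F$ form a totally real submanifold of maximal dimension, and on it the identity holds by (F1). This proves \eqref{law} and the first assertion.

The coordinates leading to \eqref{pre} can be chosen, locally, to depend holomorphically on the $2$-jet of $\rho$. Hence the coefficients of $\psi[h_s]$ are holomorphic (resp.\ continuous) in $s$, which gives the second assertion.
\end{proof}

Write $z'=(z_1,z'')$ with $z''=(z_2,\dots,z_{n-1})$, and likewise $\xi'=(\xi_1,\xi'')$. For $k\ge3$ consider the tube
$$M_k=\{\Re w=(\Re z_1)^k+|\Re z''|^2,\ \Re z_1>0\}.$$

\begin{lem}\label{scale}
Suppose that $Z$ is irreducible, that $J\not\equiv0$ on $Z$, and that $Z$ is log-free wherever $J\ne0$. If both Gauss maps are defined and finite at a point where $J=0$, then $M_k$ is log-free for some $k\ge3$.
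\end{lem}

\begin{proof}
Near the given point, $\G_1$ and $\G_2$ are finite on the hypersurface $\{J=0\}$ of $Z$. Move to a general point $p$ of this hypersurface. There $J|_Z$ is a unit times $t^m$, where $m\ge1$ and $dt\ne0$, and both Gauss maps are immersions on $\{t=0\}$. So the kernels of $d\G_1$ and $d\G_2$ at $p$ are lines on which $dt\ne0$. Put $k=m+2$.

Choose coordinates centered at $p$ with $\{\rho(z,0)=0\}=\{w=0\}$ and $\{\rho(0,\xi)=0\}=\{\omega=0\}$. After rescaling $\omega$ we may take
$$\rho=w+\omega-\phi(z',\xi')-\omega\, g(z',\xi',\omega),\qquad g(0)=0,\quad \phi(z',0)=\phi(0,\xi')=0 .$$
Use $(z',\xi',\omega)$ as coordinates on $Z$. The two kernels are the right and left kernels of the matrix $\phi_{z'\xi'}(0)$. After linear changes, $\phi=z''\cdot\xi''+O(3)$, and the kernels are spanned by $\partial/\partial\xi_1$ and $\partial/\partial z_1$. Rescale $z_1,\xi_1$ so that $t_{z_1}(0)=t_{\xi_1}(0)=1$. Next take $\phi_{z_j}(0,\xi')$ as the new $\xi_j$, and then $\phi_{\xi_j}(z',0)$ as the new $z_j$, for $2\le j\le n-1$. These changes are tangent to the identity. We obtain
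\begin{equation}\label{phi}
\phi=z''\cdot\xi''+c(z_1,\xi_1)+\sum_{j\ge2}\big(z_ja_j(z_1,\xi_1)+\xi_jb_j(z_1,\xi_1)\big)+\phi_1 .
\end{equation}
Here $a_j,b_j,c$ are divisible by $z_1\xi_1$, $c=O(3)$, and $\phi_1=O(3)$ is at least quadratic in $(z'',\xi'')$.

We now use different weights: $1$ for $w,\omega$, $1/2$ for $z'',\xi''$, and $\eps$ for $z_1,\xi_1$. Here $\eps$ is the least number $\ge1/k$ for which all terms of \eqref{phi} have weight at least $1$. Then $\eps\le1/3$, so $t=z_1+\xi_1$ up to terms of higher weight. Let $\delta_s$, $s>0$, be the associated dilations. As $s\to0$, the functions $\rho_s=s^{-1}\rho\circ\delta_s$ converge locally uniformly to $\rho_0=w+\omega-\phi^0$, where
$$\phi^0=z''\cdot\xi''+c^0+\sum_j(z_ja_j^0+\xi_jb_j^0)$$
is the part of $\phi$ of weight $1$. On $Z_s=\{\rho_s=0\}$ we have
$$J(\rho_s)=s^{2\eps-1}J(\rho)\circ\delta_s=s^{k\eps-1}\big(C(z_1+\xi_1)^m+o(1)\big),\qquad C\ne0 .$$
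Since $J(\rho_0)=\pm\det\phi^0_{z'\xi'}$, in the limit
$$c^0_{z_1\xi_1}+\sum_j\big(z_j(a^0_j)_{z_1\xi_1}+\xi_j(b^0_j)_{z_1\xi_1}-(a_j^0)_{\xi_1}(b_j^0)_{z_1}\big)=C'(z_1+\xi_1)^m,$$
with $C'\ne0$ if $\eps=1/k$ and $C'=0$ otherwise. The coefficients of $z_j$ and $\xi_j$ must vanish. By divisibility by $z_1\xi_1$ this gives $a_j^0=b_j^0=0$. If $\eps>1/k$, it then also gives $c^0=0$, contrary to the minimality of $\eps$. Hence $\eps=1/k$, and $c^0$ is a nonzero multiple of $(z_1+\xi_1)^k-z_1^k-\xi_1^k$.

A point of $Z_0=\{\rho_0=0\}$ with $z_1+\xi_1\ne0$ is a limit of points of $Z_s$ with $J\neq0$. By Lemma~\ref{inv}, $Z_0$ is log-free there. Finally, rescaling $z_1,\xi_1$ and adding polynomials in $z'$ to $w$ and in $\xi'$ to $\omega$ turns $Z_0$ into the complexification of $M_k$.
\end{proof}

\begin{lem}\label{tube}
For $k\ge3$, $M_k$ is not log-free.
\end{lem}

\begin{proof}
Choose $f\in C^\infty(\R)$ with $f(x)=x^k$ near $x=1$, $f''>0$, and $f''$ constant outside a compact set. Let $f^*$ be its Legendre transform. Put $x=\Re z_1$ and $r=\Re w-f(x)-|\Re z''|^2$. The domain $D=\{r>0\}$ is a tube over a convex base $D_0$. By Plancherel's theorem (cf.\ \cite{K}),
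$$K_D(z,\bar z)=(2\pi)^{-n}\int_{\R^n}e^{2\Re z\cdot \tau}\Big(\int_{D_0}e^{2y\cdot \tau}dy\Big)^{-1}d\tau .$$
Let $-\la/2$ and $\la\eta/2$ be the components of $\tau$ dual to $w$ and $z_1$. After the Gaussian integrations in the other variables we get, with $C>0$,
\begin{equation}\label{kernel}
K_D=C\int_0^\infty\la^ne^{-\la r}\,e^{-\la f(x)}v(x,\la)\,d\la,
\end{equation}
where
$$u(\eta,\la)=\int_\R e^{\la(\eta y-f(y))}dy,\qquad v(x,\la)=\int_\R\frac{e^{\la\eta x}}{u(\eta,\la)}\,d\eta .$$
By comparison with Gaussians, $\la^{1/2}e^{-\la f^*}u$ and $e^{-\la f}v$ lie between positive constants. Laplace's method gives asymptotic expansions as $\la\to\infty$, the first one uniform in $\eta\in\R$:
$$u\sim\widehat u=\la^{-1/2}e^{\la f^*(\eta)}\sum_{j\ge0}\alpha_j(\eta)\la^{-j},\qquad v\sim\widehat v=e^{\la f(x)}\sum_{j\ge0}\beta_j(x)\la^{-j}.$$
The coefficients $\alpha_j(f'(x))$ and $\beta_j(x)$ are polynomials in $f''(x)^{\pm1/2}$ and the higher derivatives of $f$ at $x$. So near $x=1$ they are Laurent polynomials in $x^{1/2}$. By \eqref{kernel}, the coefficient of $r^l\log r$ in the expansion of $K_D$ as $r\to0$, with $z'$ fixed, is a nonzero multiple of $\beta_{n+1+l}(x)$.

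Suppose that $M_k$ is log-free. By (F3), $\beta_j=0$ near $x=1$ for all $j>n$. Then $\widehat v$ and all its $x$-derivatives lie in the span of $e^{\la x^k}$ and $x^{1/2}e^{\la x^k}$ over $\C(x,\la)$. Hence $\widehat v$ is annihilated by a nonzero linear differential operator in $x$ with coefficients in $\C[x,\la]$.

Consider formal series $U=e^{-\la f^*}\sum_{j\ge j_0} c_j(\eta)\la^{-j/2}$ with $c_j$ analytic at $\eta=k$. Let $\mathcal LU$ be the termwise Laplace expansion of $\int e^{\la\eta x}U\,d\eta$ at the critical point $\eta=f'(x)$. The map $\mathcal L$ is injective, since it multiplies the leading coefficient by a nonzero factor. It satisfies
$$\mathcal L(\la\eta U)=\partial_x\mathcal LU,\qquad \mathcal L(\partial_\eta U)=-\la x\,\mathcal LU,\qquad \mathcal L(1/\widehat u)=\widehat v .$$
So there is a nonzero linear differential operator $P$ in $\eta$, with coefficients in $\C[\eta,\la]$, such that
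\begin{equation}\label{two}
P(1/\widehat u)=0,\qquad k\,\partial_\eta^{k-1}\widehat u=\la^{k-1}\eta\,\widehat u .
\end{equation}
The second equation comes from integration by parts in the integral for $u$.

We pass from formal solutions of \eqref{two} to actual ones. On the ring $\C[\eta,\la^{\pm1},u_0^{\pm1},u_1,\dots,u_{k-2}]$ define a derivation by
$$\eta'=1,\quad \la'=0,\quad u_i'=u_{i+1}\ \ (i<k-2),\quad u_{k-2}'=\la^{k-1}\eta u_0/k .$$
The kernel of the substitution $u_i\mapsto\partial^i_\eta\widehat u$ is a prime ideal stable under the derivation. It contains $P(1/u_0)$, but not the leading coefficient $\ell(\eta,\la)$ of $P$. By the Nullstellensatz it has a complex zero at which $\ell\ne0$. This zero provides a value $\la_0\ne0$ and initial data for an entire solution $y\not\equiv0$ of
\begin{equation}\label{airy}
k\,y^{(k-1)}=\la_0^{k-1}\eta\, y .
\end{equation}
For $\la=\la_0$, all derivatives of $P(1/y)$ vanish at the initial point, so $P(1/y)\equiv0$. Then $1/y$ can have poles only at the finitely many zeros of $\ell(\cdot,\la_0)$. Solutions of \eqref{airy} have finite order, so by Hadamard's theorem $y=pe^q$ with polynomials $p,q$. Thus $y^{(k-1)}/y$ is either bounded at infinity or grows like a positive power of $\eta^{k-1}$. This contradicts \eqref{airy}, as $k\ge3$.
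\end{proof}

\begin{proof}[Proof of Theorem~\ref{obs}]
The set $Z\cap\{J\ne0\}$ is a connected complex manifold, and by Lemma~\ref{inv} its log-free points form an analytic subset. If a piece of $M$ is log-free, this subset contains a totally real submanifold of maximal dimension, so it is the whole manifold. Lemmas~\ref{scale} and~\ref{tube} then contradict each other.
\end{proof}

\section{Hypersurfaces with nonsingular complexification}\label{nonsing}

Let $X$ be a connected projective manifold of dimension $n$, let $L$ be an ample line bundle on $X$, and let $\{s_i\}$ be a basis of $V=H^0(X,L)$. A Hermitian matrix $(a_{ij})$ defines
$$\rho(z,\xi)=\sum a_{ij}\,s_i(z)\,\bar s_j(\xi),\qquad M=\{z\in X:\rho(z,\bar z)=0\}.$$
Let $Z\subset X\times\overline X$ be the zero divisor of $\rho$. We say that $M$ has {\em nonsingular complexification} if $d\rho\ne0$ at every point of $Z$.

\begin{exa}
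For $X=\PP^n$ and $L=\mathcal O(d)$, the forms $\rho$ are the real polynomials on $\C^n$ of degree at most $d$ in $z$ and in $\bar z$. By Bertini's theorem, $Z$ is nonsingular on a nonempty Zariski open set of them. Hence every smoothly bounded strongly pseudoconvex domain in $\C^n$ is a $C^\infty$ limit of domains bounded by components of such hypersurfaces.
\end{exa}

\begin{exa}
On $\PP^n$ let $\rho=\sum_{i,j=0}^na_{ij}z_i^d\xi_j^d$, where $(a_{ij})$ has signature $(1,n)$ and all its minors are nonzero. At a singular point of $Z$, the submatrix indexed by the nonzero coordinates of $z$ and $\xi$ would have both a left and a right kernel. So $Z$ is nonsingular. Here $M$ is the preimage of a sphere under $[z_i]\mapsto[z_i^d]$. Log-free examples therefore occur in every degree.
\end{exa}

\begin{thm}\label{main}
Suppose that $M$ has nonsingular complexification and that some strongly pseudoconvex open piece of $M$ is log-free. Then
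$$\pm\rho(z,\bar z)=|f_0|^2-|f_1|^2-\dots-|f_n|^2$$
for sections $f_0,\dots,f_n\in V$ without common zeros. Thus $M$ is the preimage of the unit sphere under the finite holomorphic map $F=[f_0:\dots:f_n]\colon X\to\PP^n$, and $M$ is spherical at all its Levi-nondegenerate points.
\end{thm}

\begin{cor}\label{ball}
Let $M$ have nonsingular complexification, and let a component $\Omega$ of $X\setminus M$ be strongly pseudoconvex. If an open piece of $\partial\Omega$ is log-free, then $\Omega$ is biholomorphic to the ball. This is so, in particular, if $X=\PP^n$, $\Omega$ is a bounded domain in $\C^n$, and its Bergman kernel is algebraic.
\end{cor}

We fix notation for the proof, assuming the hypotheses of Theorem~\ref{main}. Put $X'=\overline X$ and $L'=\overline L$, and let $\pi_1,\pi_2$ be the projections of $Z$ to $X$ and $X'$. Being nonsingular and ample, $Z$ is irreducible. The Gauss maps $\G_1$, $\G_2$ are defined outside the sets
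$$I_1=\{\rho=\rho_z=0\},\qquad I_2=\{\rho=\rho_\xi=0\},$$
respectively. Nonsingularity means that $I_1\cap I_2=\emptyset$. The Segre variety $Q_z=\pi_1^{-1}(z)$ is singular exactly along $Q_z\cap I_2$.

Let $\mathcal E$ be the bundle of $1$-jets of sections of $L'$, and put
$$A=\det\mathcal E=K_{X'}\otimes L'^{\,n+1}.$$
The determinant $J$ is a global section of $\overline A\boxtimes A$. It does not vanish identically on $Z$, since $M$ has a strongly pseudoconvex point. Let $R$ be its divisor on $Z$. Its support contains $I_1\cup I_2$. Degrees of divisors and line bundles on $X'$ are taken with respect to $L'$.

An irreducible subvariety of $Z$ is {\em isotropic} if the form $\rho_z\,dz=-\rho_\xi\,d\xi$ vanishes on its smooth part. Up to a nonzero factor, this form is the pullback of the contact form under either Gauss map. So the image of an isotropic subvariety under $\G_1$ or $\G_2$ has dimension at most $n-1$.

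\begin{lem}\label{dim}
The map $\G_1$ is finite on every closed subvariety of $Z$ disjoint from $I_1$, in particular on $I_2$. Every component of $I_2$ has dimension $n-1$. The same holds with the indices exchanged.
\end{lem}

\begin{proof}
On a complete curve contracted by $\G_1$, the point $z$ is fixed and $\rho_z$ is a fixed covector times a section of the ample bundle $L'$. This section has a zero, so the curve meets $I_1$. This proves the first claim. The components of $I_2$ are isotropic and $\G_1$ is finite on them, so they have dimension at most $n-1$. Equality holds because $I_2$ is locally defined by $n+1$ equations in $X\times X'$.
\end{proof}

The next lemma is the only place where log-freeness is used.

\begin{lem}\label{split}
We have $R=\pi_1^*H_1+\pi_2^*H_2$ with effective divisors $H_1$ on $X$ and $H_2$ on $X'$, and $\deg H_2=\deg A$. The map $\G_i$ is not finite at any point of $\pi_i^{-1}(H_i)\setminus I_i$.
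\end{lem}

\begin{proof}
By Lemma~\ref{dim}, a general $Q_z$ misses $I_1$, and $\G_1$ is finite at all its points. The same holds for $\G_2$ over a general point of $X'$. By Theorem~\ref{obs}, no component of $R$ dominates both $X$ and $X'$.

All fibers of $\pi_1$ have dimension $n-1$, since otherwise $I_2$ would contain some $\{z\}\times X'$. So a component of $R$ not dominating $X$ is a component of $\pi_1^{-1}(H)$ for a prime divisor $H$. For general $z\in H$, the ample divisor $Q_z\subset X'$ is connected, and it has at most finitely many singular points because $\dim I_2\le\dim H$. As $n\ge3$, it is normal, hence reduced and irreducible. Thus $\pi_1^*H$ is a prime divisor. The same applies to $\pi_2$, and the formula for $R$ follows. Restricting it to a general $Q_z\in|L'|$ gives $\deg H_2=\deg A$.

At a general point of $\pi_i^{-1}(H_i)$, the kernel of $d\G_i$ is nonzero and lies in the kernel of $d\pi_i$. It is therefore tangent to $\pi_i^{-1}(H_i)$. So the general fibers of $\G_i$ on each component of $\pi_i^{-1}(H_i)$ have positive dimension. The last claim follows by semicontinuity of fiber dimension.
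\end{proof}

Call a component $I$ of $I_2$ {\em essential} if $\pi_2(I)$ is a hypersurface in $X'$.

\begin{lem}\label{max}
An essential component $I$ of $I_2$ lies in no isotropic subvariety of larger dimension.
\end{lem}

\begin{proof}
Let $\Sigma\supset I$ be isotropic with $\dim\Sigma\ge n$. The variety $\Lambda=\G_1(I)$ has dimension $n-1$. The closure of $\G_1(\Sigma\setminus I_1)$ is irreducible, has dimension at most $n-1$, and contains $\Lambda$. So it equals $\Lambda$. Moreover $\pi_2(\Sigma)\ne X'$: otherwise isotropy would give $\rho_\xi=0$ on $\Sigma$, contrary to Lemma~\ref{dim}. Hence through each point of $\Sigma$ there passes a complete irreducible curve in $\Sigma$ on which $\xi$ is constant.

Let $E\subsetneq I$ be the closed set where $\pi_2|_I$ is not finite. Choose $p\in\Sigma\setminus I_1$ with $\G_1(p)\notin\G_1(E)$, and a curve $C$ as above through $p$. The closure $D$ of $\G_1(C\setminus I_1)$ is a curve in $\Lambda$ not contained in $\G_1(E)$.

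Let $\mathcal N$ be the tautological line subbundle of the pullback of $T^*X\otimes L$ to $\PP(T^*X)$. Since $\xi$ is constant on $C$, the derivative $\rho_z$ is a nonzero holomorphic section of the pullback of $\mathcal N$ to the normalization of $C$. Thus $\mathcal N\cdot D\ge0$. On $I$, however, $\rho_z$ is a nowhere vanishing section of $\G_1^*\mathcal N\otimes\pi_2^*L'$. Take an irreducible curve $C'\subset I$ with $\G_1(C')=D$. Then
$$\pi_2^*L'\cdot C'=-\G_1^*\mathcal N\cdot C'\le0 .$$
So $\pi_2$ contracts $C'$. Hence $C'\subset E$ and $D\subset\G_1(E)$, a contradiction.
\end{proof}

\begin{lem}\label{base}
{\rm (a)} If $I$ is an essential component of $I_2$, then $I\not\subset\pi_1^{-1}(H_1)$, and $\pi_2(I)$ is a component of $H_2$.

{\rm (b)} If $\xi$ is a general point of a component $H$ of $H_2$, then the set
$$B_\xi=\{z\in X:\ \rho(z,\xi)=0,\ \rho_\xi(z,\xi)|_{T_\xi H}=0\}$$
is finite and disjoint from $H_1$.
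\end{lem}

\begin{proof}
(a) Suppose that $I\subset\pi_1^{-1}(H_1)$. Then $\G_1$ is finite at no point of $I$ by Lemma~\ref{split}, although its restriction to $I$ is finite. So $I$ is properly contained in an irreducible component of $\G_1^{-1}(\G_1(I))$. This component dominates $\G_1(I)$, on which the contact form vanishes. Its closure is therefore isotropic, contrary to Lemma~\ref{max}. Since $I$ lies in the support of $R$, it lies in $\pi_2^{-1}(H_2)$.

(b) Let $B$ be the set of pairs $(z,\xi)$ with $\xi$ a smooth point of $H$ and $z\in B_\xi$. Let $\Sigma$ be the closure of a component of $B$ dominating $H$. It is isotropic. We claim that $\Sigma\subset I_2$.

If not, the fiber of $\G_2$ through a general point of $\Sigma$ has positive dimension by Lemma~\ref{split}, and it lies in $B$. Hence $\dim\Sigma\ge n$, and the fiber of $\Sigma$ over each smooth point of $H$ contains a complete curve. On this curve the derivative of $\rho$ transversal to $H$ is a section of $L$, so it has a zero. Thus $\Sigma\cap I_2$ dominates $H$, and $\Sigma$ contains an essential component of $I_2$. This contradicts Lemma~\ref{max}.

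So each such $\Sigma$ is itself an essential component of $I_2$. It is generically finite over $H$, and by (a) it is not contained in $\pi_1^{-1}(H_1)$.
\end{proof}

In local coordinates on $X'$ and a local frame of $L'$, regard $\rho$ and the $\rho_{\xi_j}$ as functions of $\xi$ with values in $V$. Their Wronskian
$$\mathcal W=\rho\wedge\rho_{\xi_1}\wedge\dots\wedge\rho_{\xi_n}$$
is a global section of $\bigwedge^{n+1}V\otimes A$ on $X'$. It is nonzero because $J\not\equiv0$.

\begin{lem}\label{wronski}
Write $H_2=\sum m_HH$ with distinct prime divisors $H$. Then $\mathcal W$ vanishes along each $H$ to order at least $m_H$.
\end{lem}

\begin{proof}
Let $N=L^n$ be the self-intersection number. As a scheme, $I_2$ is the zero locus of a section of the bundle $L\boxtimes\mathcal E$ of rank $n+1$ on $X\times X'$. By Lemma~\ref{dim} it has the expected dimension. So its cycle represents the top Chern class $\sum_ic_1(L)^{n+1-i}c_i(\mathcal E)$ \cite[\S14.1]{Fu}, whose direct image on $X'$ is $Nc_1(A)$. By Lemma~\ref{base}(a), $\pi_{2*}[I_2]=\sum a_HH$, the sum being over the components of $H_2$. With Lemma~\ref{split} we get
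\begin{equation}\label{global}
\sum a_H\deg H=N\deg A=\sum Nm_H\deg H .
\end{equation}

Now fix $H$ and coordinates centered at a general point of $H$, with $H=\{\xi_1=0\}$. Let $\Delta$ be a small disc $\{\xi=(t,0,\dots,0)\}$. Consider the complex subspace
$$T=\{\rho=\rho_{\xi_2}=\dots=\rho_{\xi_n}=0\}\subset X\times\Delta .$$
Its fiber over $t=0$ is finite by Lemma~\ref{base}(b). So $T$ is a local complete intersection curve, finite and flat of degree $N$ over $\Delta$. For a non-zero-divisor $g$ on $T$, let $\nu(g)$ be the total length of $\mathcal O_T/(g)$ at the points over $t=0$. Then $\nu$ is additive on products, and $\nu(t)=N$. Also $\nu(\rho_{\xi_1})=a_H$, since the equation $\rho_{\xi_1}=0$ cuts out on $T$ the slice of $I_2$ over a general disc transversal to $H$.

On $T$, the only nonzero entry in the first row of the matrix defining $J$ is $\rho_{\xi_1}$. Hence
\begin{equation}\label{factor}
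J=\pm\rho_{\xi_1}\,\Theta\quad\text{on }T,\qquad \Theta=\det\frac{\partial(\rho,\rho_{\xi_2},\dots,\rho_{\xi_n})}{\partial(z_1,\dots,z_n)} .
\end{equation}
The points of $T$ over $t=0$ lie outside $\pi_1^{-1}(H_1)$, again by Lemma~\ref{base}(b). So near them $J$ is a unit times $t^{m_H}$ on $T$. Therefore
$$Nm_H=a_H+\nu(\Theta)\ge a_H .$$
By \eqref{global}, equality holds for every $H$. Thus $\Theta$ does not vanish over $t=0$. After shrinking $\Delta$, the curve $T$ is reduced and consists of $N$ disjoint graphs $z=z^{(i)}(t)$. By \eqref{factor},
\begin{equation}\label{order}
\rho_{\xi_1}(z^{(i)}(t),t)=O(t^{m_H}),\qquad i=1,\dots,N .
\end{equation}

For each $t$, including $t=0$, the sections $\rho,\rho_{\xi_2},\dots,\rho_{\xi_n}$ of $L$ cut out the points $z^{(i)}(t)$ transversally. Let $V_t\subset V$ be their span, of dimension $n$. By Kodaira's theorem, $H^j(X,L^{-j})=0$ for $1\le j\le n-1$. The Koszul complex then shows that every section of $L$ vanishing at these points lies in $V_t$. So evaluation at the points is an injective map $V/V_t\to\C^N$ for every $t$, holomorphic in $t$. By \eqref{order}, the class of $\rho_{\xi_1}$ in $V/V_t$ is $O(t^{m_H})$. Hence so is $\mathcal W$.
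\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{wronski}, the components of $\mathcal W$ in a basis of $\bigwedge^{n+1}V$ come from sections of $A\otimes\mathcal O(-H_2)$. This bundle has degree zero by Lemma~\ref{split}. Its nonzero sections therefore vanish nowhere, and they are proportional to one another. So the subspace of $V$ spanned by $\rho,\rho_{\xi_1},\dots,\rho_{\xi_n}$ at a general $\xi$ does not depend on $\xi$. It has dimension $n+1$ and contains $\rho(\cdot,\xi)$ for all $\xi$. Thus $(a_{ij})$ has rank at most $n+1$, and
$$\rho(z,\bar z)=\sum_{j=0}^n\epsilon_j|f_j|^2,\qquad J(z,\bar z)=\epsilon_0\cdots\epsilon_n\,\big|\det(f,f_{z_1},\dots,f_{z_n})\big|^2,$$
with $f=(f_0,\dots,f_n)$ and $\epsilon_j\in\{0,\pm1\}$. Since $J\not\equiv0$, no $\epsilon_j$ is zero.

A common zero $z$ of the $f_j$ would give $\{z\}\times X'\subset I_2$, contrary to Lemma~\ref{dim}. So $F=[f]$ is holomorphic, and it is finite because $F^*\mathcal O(1)=L$ is ample. By the formula for $J$, the map $F$ is locally biholomorphic at each Levi-nondegenerate point of $M$. As $M$ has a strongly pseudoconvex point, the hyperquadric $\sum\epsilon_j|w_j|^2=0$ is a sphere.
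\end{proof}

\begin{proof}[Proof of Corollary~\ref{ball}]
The map $F$ of Theorem~\ref{main} is unramified along $\partial\Omega$. Since $\Omega$ lies on the pseudoconvex side, it is a component of the preimage of the ball. The ramification divisor of $F$ meets $\Omega$ in a compact analytic set, on which $F$ is a finite map to the ball. This set is therefore finite, and being a divisor it is empty. So $F$ is a covering of the ball by $\Omega$, hence a biholomorphism. For the last assertion, the logarithmic term of an algebraic Bergman kernel vanishes to infinite order at the boundary \cite[\S5]{EXX}.
\end{proof}

\section{Sections of the sphere by projective hypersurfaces}\label{sections}

For the following hypersurfaces no assumption on the complexification is needed.

\begin{thm}\label{hyp}
Let $X\subset\PP^{n+1}$ be a nonsingular complex hypersurface of degree $d\ge3$. Let $M$ be the set of points where $X$ meets the unit sphere of $\C^{n+1}$ transversally. Then no open piece of $M$ is log-free.
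\end{thm}

\begin{proof}
The Hermitian form of the sphere identifies $X'=\overline X$ with a hypersurface of degree $d$ in the dual projective space. Then $Z$ consists of the pairs $(z,\xi)\in X\times X'$ with $z$ on the hyperplane $\xi$. Let $\gamma$ and $\gamma'$ be the classical Gauss maps of $X$ and $X'$. They are finite, so all hyperplane sections of $X$ and $X'$ have isolated singularities. These sections are thus reduced and irreducible, and so is $Z$.

We have $\rho_z(z,\xi)=0$ on $Z$ exactly when $\xi=\gamma(z)$. The dual hypersurface $\gamma(X)$ has degree $d(d-1)^n\ne d$, so $\gamma(z)\notin X'$ for general $z$. As in Lemma~\ref{dim}, $\G_1$ is then defined and finite over a general point of $X$. By symmetry the same holds for $\G_2$ over $X'$.

Suppose that a piece of $M$ is log-free. The divisor of $J$ on $Z$ is nonempty, since $A=\mathcal O(d-1)$ is ample. By Theorem~\ref{obs}, none of its components dominates both factors. By symmetry we may assume that it contains the fibers $\pi_2^{-1}(\xi)=X\cap\xi$ for all $\xi$ in a hypersurface $H\subset X'$.

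On such a fiber, $\G_2$ is the linear projection from the point $v=\gamma'(\xi)$ of the hyperplane $\xi$, and it has rank less than $n-1$. Hence $X\cap\xi$ is a cone of degree $d\ge3$ with vertex $v$. It follows that $\xi=\gamma(v)$ and that the second fundamental form of $X$ vanishes at $v$, that is, $d\gamma(v)=0$. The finite map $\gamma$ is locally constant on the set $\{d\gamma=0\}$, so this set is finite. Then $H$ is finite, which is absurd.
\end{proof}

\section{Open problems}\label{open}

By the examples in \cite{EZ}, some hypothesis is needed in Theorem~\ref{main} when the ambient manifold is arbitrary. In $\C^n$ there may be no need for one.

\medskip
{\bf Question 1:} {\em Is every bounded strongly pseudoconvex domain in $\C^n$ with log-free real algebraic boundary biholomorphic to the ball, whatever the singularities of the complexification?}
\medskip

Lemma~\ref{tube} shows that infinitely many of the coefficients $\beta_j$ are nonzero, but does not say which ones. If $\beta_{n+1}\ne0$ for all $k\ge3$, one would expect a positive answer to the following.

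\medskip
{\bf Question 2:} {\em Does Theorem~\ref{main} remain true if one assumes only that the boundary value of $\psi$ vanishes on an open piece of $M$?}

\end{document}
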